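\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand\EE{\mathrm{E}}
\newcommand\DD{\mathrm{D}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Tran{\operatorname{Tran}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\pr{\operatorname{pr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\id{\operatorname{id}}
\newcommand\oG{\overline G}
\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}
\newcommand\fq{\mathfrak q}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\cm[2]{[\![#1,#2]\!]}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Overgroups of the Chevalley groups of types $\EE_6$ and $\EE_7$]
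{Overgroups and normalizers\\ of the Chevalley groups of types $\EE_6$ and $\EE_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Chevalley groups, minimal modules, overgroups, standard description,
normalizers, root elements, localization}

\begin{abstract}
Luzgarev and Vavilov calculated the normalizer of the elementary Chevalley group
$E(\EE_7,R)$ in $\GL(56,R)$, as a step towards a description of all its
overgroups. We obtain this description, and the parallel one for $E(\EE_6,R)$ in
$\GL(27,R)$. Every overgroup lies between an elementary group $E(L)$ and the
stabilizer $\oG(L)$ of a Lie ring of matrices, for a unique level $L$. The group
$\oG(L)$ is the normalizer of $E(L)$, its own normalizer, and the transporter of
$E(L)$ into $\oG(L)$. The theorem of Luzgarev and Vavilov is the case of the
smallest level. The ring $R$ is an arbitrary commutative ring; in particular,
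$2$ and $3$ need not be invertible.
\end{abstract}

\maketitle

A normalizer theorem describes the bottom of a lattice of overgroups, namely those
overgroups in which the given group is normal. In the present paper we describe the
whole lattice for the elementary Chevalley groups of types $\EE_6$ and $\EE_7$ in
their minimal representations. It splits into layers, and the normalizer theorem of
\cite{LV7,VL6} extends to each of them.

\section{Introduction}

Let $(\Phi,n)$ be $(\EE_6,27)$ or $(\EE_7,56)$, and let $R$ be a commutative ring
with $1$. Denote by $E(\Phi,R)\le G(\Phi,R)\le\oG(\Phi,R)$ the elementary, the
simply connected and the extended Chevalley groups in the minimal representation.
Normalizers $N(E)$ and transporters $\Tran(E,F)=\{g\mid gEg^{-1}\le F\}$ are taken in
$\GL(n,R)$. Luzgarev and Vavilov proved, in \cite{VL6} for $\EE_6$ and in
\cite[Theorem~3]{LV7} for $\EE_7$, that
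\begin{equation}\label{LV}
N(E(\Phi,R))=N(G(\Phi,R))=\Tran(E(\Phi,R),G(\Phi,R))=\oG(\Phi,R).
\end{equation}
The purpose of this calculation, as announced in \cite{LV7}, was to describe all
subgroups between $E(\Phi,R)$ and $\GL(n,R)$. This is the problem we solve.

Let $\Lambda$ be the set of weights of the representation and
$\Delta=\{\lambda-\mu\mid\lambda\ne\mu\in\Lambda\}$. The matrix ring $M=M(n,R)$ is
the direct sum of its weight spaces $M_\chi$, $\chi\in\Delta\cup\{0\}$, where
$M_\chi$ is spanned by the matrix units $e_{\lambda\mu}$ with $\lambda-\mu=\chi$.
Let $\fg\subseteq M$ be the image of the Chevalley algebra, with root elements
$e_\alpha\in M_\alpha$. A \textbf{level} is a family $L$ of additive subgroups
$L_\chi\subseteq M_\chi$, $\chi\in\Delta$, such that $Re_\alpha\subseteq L_\alpha$
for all $\alpha\in\Phi$, and
$$
[X,Y]\in L_{\chi+\psi},\quad XYX\in L_{2\chi+\psi}
\qquad\text{for } X\in L_\chi,\ Y\in L_\psi,\ \chi+\psi\ne0 .
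$$
Here $L_\sigma=M_\sigma=0$ for $\sigma\notin\Delta\cup\{0\}$. For a level $L$, let
$L_0$ be the set of diagonal matrices $Z$ with $[Z,L_\chi]\subseteq L_\chi$ for all
$\chi\in\Delta$. Put $\fl=L_0\oplus\bigoplus_{\chi\in\Delta}L_\chi$ and
$$
E(L)=\langle 1+X\mid X\in L_\chi,\ \chi\in\Delta\rangle,\qquad
\oG(L)=\{g\in\GL(n,R)\mid g\fl g^{-1}=\fl\}.
$$

\begin{theorem}\label{main}
Let $R$ be any commutative ring. For every subgroup $H$ of $\GL(n,R)$ containing
$E(\Phi,R)$ there is a unique level $L$ such that
$$
E(L)\le H\le\oG(L).
$$
It is given by $L_\chi=\{X\in M_\chi\mid 1+X\in H\}$, and $E(L)$ is the normal
closure of $E(\Phi,R)$ in $H$.
\end{theorem}

\begin{theorem}\label{norm}
Let $R$ be any commutative ring. For every level $L$,
$$
N(E(L))=N(\oG(L))=\Tran(E(L),\oG(L))=\oG(L).
$$
If $L_\chi=\fg_\chi+IM_\chi$ for an ideal $I$, then $\oG(L)$ is the full preimage of
$\oG(\Phi,R/I)$.
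\end{theorem}

For $I=0$ we get the \emph{minimal} level, with $E(L)=E(\Phi,R)$, and
Theorem~\ref{norm} yields \eqref{LV}. Next, we list the levels. For $\Phi=\EE_7$,
let $Z^*$ be the adjoint of $Z$ with respect to the invariant symplectic form $h$,
and let $M^\pm=\{Z\mid Z^*=\pm Z\}$.

\begin{theorem}\label{list}
{\rm(1)} For $\Phi=\EE_6$ and any $R$, levels correspond bijectively to pairs of
ideals $(I,J)$ with $6I+I^2\subseteq J\subseteq I$. The $L_\chi$ are the weight
components of $\fg+\{Z\in IM\mid\tr(Z\fg)\subseteq J\}$.

{\rm(2)} For $\Phi=\EE_7$ and $6\in R^*$, levels correspond bijectively to pairs of
ideals $(I,J)$ with $I^2\subseteq J$. The $L_\chi$ are the weight components of
$\fg+IM^++JM^-$.
\end{theorem}

For $\EE_7$ with $6\notin R^*$ we do not shorten the definition of a level. Ideals
do not suffice there: already over a field of characteristic $2$ one meets form
parameters in the sense of Bak \cite{Bak}, see Lemma~\ref{fieldlevels}.
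Theorems~\ref{main} and~\ref{norm} include these cases.

The closest earlier work, apart from \cite{LV7,VL6}, is that of Luzgarev \cite{Luz}.
He constructed series of perfect intermediate subgroups for both types, which is the
lower-bound part of the problem. As far as we know, the upper bound over rings has
remained open. Closed overgroups over algebraically closed fields are covered by
Seitz \cite{Seitz}. For classical groups in vector representations the problem was
solved by Vavilov and Petrov \cite{VPp,VPo,Pet}. The problem for a general
representation is stated by Lubkov and Nekrasov \cite{LN1}, who proved the analogue
of \eqref{LV} for exterior powers \cite{LN2}. The exterior square is treated by
Lubkov \cite{Lub}, using the method of Lubkov and Stepanov \cite{LS}.

Several ideas below are borrowed. Taking the stabilizer of a Lie algebra as the upper
bound is due to Gvozdevsky \cite{Gv1,Gv2}, in the case of subsystem subgroups.
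Stabilizing a column by a root element, in order to get into a parabolic subgroup,
is the basic step in the decomposition of unipotents \cite{SV,VG}. Our localization
arguments are versions of Quillen--Suslin patching and of the conjugation calculus
\cite{Sus,HV}. What makes the extraction work here is Lemma~\ref{stab}: over a field,
\emph{every} vector is killed by an \emph{upper triangular} root element. This allows
us to stabilize the columns one after another. Besides textbook facts, the proofs use
only \eqref{LV} for fields and one fact from Lawther's tables \cite{Law}, stated in
Lemma~\ref{rootmat}.

In \S\S2--3 we collect the properties of weights and levels. In \S4 we introduce the
class of subgroups needed for localization, and in \S5 we learn to separate weight
components. The heart of the proof is \S6, on fields, and \S7, on local rings.
Theorems~\ref{main} and~\ref{norm} are deduced in \S8, and Theorem~\ref{list} is
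proved in \S9.

\section{Weights of the minimal representation}

We normalize roots by $(\alpha,\alpha)=2$. Thus $(\lambda,\alpha)\in\{0,\pm1\}$ for
$\lambda\in\Lambda$, and $|(\chi,\alpha)|\le2$ for $\chi\in\Delta$. The module
$V=R^n$ has a base $v^\lambda$ in which $e_\alpha v^\lambda=\pm v^{\lambda+\alpha}$
if $(\lambda,\alpha)=-1$, and $e_\alpha v^\lambda=0$ otherwise. The matrix
$[e_\alpha,e_{-\alpha}]$ multiplies $v^\lambda$ by $(\lambda,\alpha)$, and
$x_\alpha(\xi)=1+\xi e_\alpha$. Elements of the Weyl group $W$ are represented by
signed permutation matrices in $E(\Phi,R)$. The torus $\overline T(R)$ of
$\oG(\Phi,R)$ consists of the invertible diagonal matrices normalizing every
$Re_\alpha$. Over a field $K$ one has $G(\Phi,K)=E(\Phi,K)$ and
$\oG(\Phi,K)=E(\Phi,K)\overline T(K)$.

The distance between $\lambda,\mu\in\Lambda$ is $|\lambda-\mu|^2/2$, and $W$ is
transitive on ordered pairs at a given distance. For two weights at distance $1$ or
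$2$ there is a weight at distance $2$ from both. The set $\Delta$ consists of the
following $W$-orbits:
\begin{itemize}
\item the roots;
\item the sums of two orthogonal roots, of square length $4$; here $M_\chi$ has rank
$1$ for $\EE_6$ and rank $2$ for $\EE_7$;
\item for $\EE_7$ only, the vectors $2\lambda$, $\lambda\in\Lambda$, of square length
$6$; here $M_{2\lambda}=Re_{\lambda,-\lambda}$.
\end{itemize}
We call the weights of the first two orbits \emph{short}, and the remaining ones
\emph{long}. The only multiples of $\chi\in\Delta$ in $\Delta$ are $\pm\chi$. In
particular $M_\chi M_\chi=0$, so $1+M_\chi$ is a group. Each $\chi\in\Delta$ is
primitive in the root lattice, so we can choose an element $\omega$ of the weight
lattice with $(\omega,\chi)=1$. Fix $\lambda_0\in\Lambda$, and let $\tau_\chi$ be
the integer diagonal matrix with entries $(\omega,\lambda-\lambda_0)$. Then
$\ad\tau_\chi$ acts on every weight space as an integer, and on $M_\chi$ as $1$.

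\begin{lemma}\label{roots}
Let $\chi\in\Delta$ and $\gamma\in\Phi$. Put $m=1$ if $\chi$ is short, and $m=2$ if
it is long.

{\rm(a)} The roots $\alpha$ with $(\alpha,\chi)=m$ generate the root lattice. If
$\chi$ is short, for each of them there is a root $\beta$ with $(\beta,\chi)=2$ and
$(\beta,\alpha)=1$.

{\rm(b)} If $(\chi,\gamma)\le1$, there is a root $\alpha$ with $(\alpha,\chi)=-m$
and $(\alpha,\gamma)\ge1$. Unless $(\chi,\gamma)=-1$, one can take
$(\alpha,\gamma)=1$.
\end{lemma}

\begin{proof}
(a) We may assume that $\chi$ is dominant. Then it is a fundamental weight,
$\varpi_1+\varpi_6$, or $2\varpi_7$. Take the sums of simple roots along those paths
in the Dynkin diagram that meet the support of $\chi$ exactly in their first vertex.
They generate the root lattice. As $\beta$ take $\chi$ if $\chi$ is a root, and one
of its two orthogonal summands otherwise.

(b) The set $\Sigma=\{\alpha\mid(\alpha,\gamma)=1\}$ generates the root lattice and
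is stable under $\alpha\mapsto\gamma-\alpha$. If $(\chi,\gamma)=-1$, take
$\alpha=\gamma$. If $(\chi,\gamma)=1$, then (a) gives $\beta\in\Sigma$ with
$(\beta,\chi)=2$; take $\alpha=\gamma-\beta$. Otherwise $(\chi,\gamma)$ is $0$ or
$-2$. Some $\beta\in\Sigma$ has $(\beta,\chi)=\pm m$, and one of $\beta$,
$\gamma-\beta$ will do.
\end{proof}

We write $\cm ab=aba^{-1}b^{-1}$, reserving single brackets for Lie products.

\begin{lemma}\label{comm}
Let $X\in M_\chi$ and $Y\in M_\psi$, where $\chi,\psi\in\Delta$ and
$\psi\ne\pm\chi$. If $XYX\ne0$, then $\chi$ and $\chi+\psi$ are orthogonal short
weights, and $|2\chi+\psi|=|\psi|>|\chi|$. If $|\chi|\le|\psi|$, then $YXY=0$ and
$$
\cm{1+X}{1+Y}=(1+[X,Y])(1-XYX).
$$
\end{lemma}

\begin{proof}
If $XYX\ne0$, then $\mu$, $\mu+\chi$, $\mu+\chi+\psi$, $\mu+2\chi+\psi$ lie in
$\Lambda$ for some $\mu$. They have equal lengths, so
$2(\mu,\chi)=-|\chi|^2=2(\mu+\chi+\psi,\chi)$. Hence $\chi\perp\chi+\psi$, and the
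first claim follows. For the second, multiply out, using $X^2=Y^2=(XY)^2=0$.
\end{proof}

Put $D_\alpha Z=[e_\alpha,Z]$, $Q_\alpha Z=-e_\alpha Ze_\alpha$, and
$\partial_\alpha(\xi)=\Ad x_\alpha(\xi)-1=\xi D_\alpha+\xi^2Q_\alpha$. The operator
$Q_\alpha$ kills $M_\chi$ unless $(\chi,\alpha)=-2$. Moreover,
\begin{equation}\label{DQ}
\begin{aligned}
&e_\alpha M_\chi=M_\chi e_\alpha=0&&\text{if }(\chi,\alpha)>0,\\
&D_{-\alpha}D_\alpha=\id\text{ on }M_\chi&&\text{if }(\chi,\alpha)=-1,\\
&Q_{-\alpha}Q_\alpha=\id\text{ on }M_\chi&&\text{if }(\chi,\alpha)=-2.
\end{aligned}
\end{equation}
For $X\in M_\chi$, $\chi\in\Delta\setminus\{-\alpha\}$, Lemma~\ref{comm} reads
\begin{equation}\label{xcomm}
\cm{x_\alpha(\xi)}{1+X}=(1+\xi D_\alpha X)(1+\xi^2Q_\alpha X).
\end{equation}

Let $\delta$ be the maximal root of $\Phi$. The \emph{degree} of a weight is its
inner product with $\delta$. This gives gradings
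$V=V^{(1)}\oplus V^{(0)}\oplus V^{(-1)}$, with ranks $6,15,6$ or $12,32,12$, and
$M=\bigoplus_{k=-2}^2M^{(k)}$. The matrix $e_\delta$ has image $V^{(1)}$ and kernel
$V^{(1)}\oplus V^{(0)}$. Denote by $P$ the stabilizer of this flag in $\GL(n,R)$, by
$C$ the group of block diagonal matrices, and put
$U^\pm=1+M^{(\pm1)}+M^{(\pm2)}$, so that $P=CU^+$. Every $W$-orbit in $\Delta$
contains a weight of degree $2$, and every short one contains a weight of degree $1$.
Every root of even degree is a sum of two roots of degree $\pm1$.

The system $\Phi_0=\Phi\cap\delta^\perp$ has type $\mathrm A_5$ or $\DD_6$, and
$V^{(1)}$ is its vector representation. The elements of $M_\delta$ are the products
$xe_\delta$, where $x$ is a diagonal operator on $V^{(1)}$. For $\beta\in\Phi_0$ the
entries of $D_\beta(xe_\delta)$ are the differences
$\pm(x_\lambda-x_{\lambda+\beta})$, and
\begin{equation}\label{refl}
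D_{-\beta}D_\beta(xe_\delta)=(x-w_\beta x)e_\delta ,
\end{equation}
where the reflection $w_\beta$ permutes the entries of $x$.

\section{Levels}

Let $R_0$ be the additive span of the squares in $R$. It is a subring containing
$2R$. An additive subgroup of $M$ is \emph{graded} if it contains the weight
components $Z_\chi$ of each of its elements $Z$. For $X\in M_\chi$ we write $X\in L$
instead of $X\in L_\chi$.

\begin{lemma}\label{level}
Let $L$ be a level.

{\rm(a)} $L_\chi$ is an $R$-module for short $\chi$, and an $R_0$-module for long
$\chi$.

{\rm(b)} $\fl$ is a Lie ring and an $R_0$-module, and $E(L)\le\oG(L)$.

{\rm(c)} Let $\fk\subseteq M$ be a graded Lie ring that contains all $\tau_\chi$ and
has $\fk_\chi=L_\chi$ for $\chi\in\Delta$. Then its Lie normalizer in $M$ is $\fl$.
In particular, $\fl$ is self-normalizing, and the stabilizer of $\fk$ lies in
$\oG(L)$.

{\rm(d)} If $X\in M_\chi$, $\chi\in\Delta$, and $1+X\in\oG(L)$, then $X\in L$.
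\end{lemma}

\begin{proof}
(a) For a suitable $\alpha$, formulas \eqref{DQ} give
$\xi X=[\xi e_{-\alpha},D_\alpha X]$, or
$\xi^2X=-(\xi e_{-\alpha})(Q_\alpha X)(\xi e_{-\alpha})$, respectively.

(b) Let $X\in L_\chi$ and $Y\in L_{-\chi}$. We first show that $XYX\in L_\chi$. If
$\chi$ is short, choose $\alpha$ with $(\alpha,\chi)=-1$. Then $Y=[e_\alpha,Y']$,
where $Y'=D_{-\alpha}Y\in L_{-\chi-\alpha}$, and $Xe_\alpha X=XY'X=0$ by
Lemma~\ref{comm}. Conjugating by $1+X$ and comparing components of weight $\chi$, we
get $-XYX=[[X,e_\alpha],[X,Y']]\in L_\chi$. For long weights, the operators
$Q_\alpha$ show that $\Gamma=\{c\mid ce_{\lambda,-\lambda}\in L\}$ does not depend on
$\lambda$, and the claim is that $a^2b\in\Gamma$ for $a,b\in\Gamma$. This is (a).

Next, $[X,Y]\in L_0$. Indeed, it preserves $L_\psi$, $\psi\ne\pm\chi$, by the Jacobi
identity. For $Z\in L_\chi$ we have $[[X,Y],Z]=XYZ+ZYX$, which lies in $L_\chi$ by
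polarizing the above, and $L_{-\chi}$ is treated symmetrically. Thus $\fl$ is a Lie
ring. Since $XM_0X=0$, we also get $(1+X)Z(1-X)=Z+[X,Z]-XZX\in\fl$ for all $Z\in\fl$.

(c) Clearly $\fl$ normalizes $\fk$. If $Z$ normalizes $\fk$, then
$Z_\chi=[\tau_\chi,Z]_\chi\in L_\chi$ for all $\chi\in\Delta$. So $Z_0$ normalizes
$\fk$ too, and $Z_0\in L_0$.

(d) We have $(1+X)\tau_\chi(1-X)=\tau_\chi-X$.
\end{proof}

By (b), levels are $W$-invariant. Hence an inclusion of levels can be checked on one
weight of each length. Note also that a graded Lie ring $\fk$ containing all
$\tau_\chi$ has derived ring
\begin{equation}\label{der}
[\fk,\fk]=\bigoplus_{\chi\in\Delta}\fk_\chi+\sum_{\chi\in\Delta}[\fk_\chi,\fk_{-\chi}].
\end{equation}

Let $R\to R'$ be a surjection or a localization. The $R'_0$-spans of the images of
the $L_\chi$ form a level $L'$ over $R'$, which we call the \emph{image} of $L$.
Applying (c) to the $R'_0$-span of the image of $\fl$, we see that $\oG(L)$ is mapped
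into $\oG(L')$.

\section{Proof of Theorem~\ref{main}: An outline}

After localization an overgroup of $E(\Phi,R)$ no longer contains the elementary
group, so we work with a wider class of subgroups. We show that each of them lies in
$\oG(L)$, where $L$ is its level, first over fields, then over Artinian local rings,
and then by induction on the dimension. Theorem~\ref{main} follows by patching.

In \S\S4--7 matrices and levels are taken over a commutative ring $A$ with a fixed
\emph{order}, that is, a subring $R$ such that $A=S^{-1}R$ for $S=R\cap A^*$. The
image of $R$ is an order in every quotient and every localization of $A$. A statement
holds \emph{for small $\xi$} if it holds for all $\xi\in sR$, for some $s\in S$. It
then holds for some square of a unit. For fixed $a\in A$, it also holds at $a\xi$ for
small $\xi$. If $R=A$, then ``for small $\xi$'' means ``for all $\xi$''.

A subgroup $H\le\GL(n,A)$ is \textbf{large} if $x_\alpha(\xi)\in H$ for all
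$\alpha\in\Phi$ and small $\xi$. For $X\in M_\chi$ put $t_X(\xi)=1+\xi X$ if $\chi$
is short, and $t_X(\xi)=1+\xi^2X$ if $\chi$ is long. Define
$$
L(H)_\chi=\{X\in M_\chi\mid t_X(\xi)\in H\text{ for small }\xi\}.
$$
This is an $A$-module for short $\chi$, and an $A_0$-module for long $\chi$.

\begin{lemma}\label{recog}
Let $H$ be large, $\chi\in\Delta$, $X\in M_\chi$ and $c\in A$. If
$\cm{x_\alpha(c\xi)}{1+X}\in H$ for all $\alpha$ and small $\xi$, then
$c^2X\in L(H)$. In particular, $1+X\in H$ implies $X\in L(H)$.
\end{lemma}

\begin{proof}
If $Y\in M_\sigma$, $(\sigma,\alpha)=-1$ and $1+D_\alpha Y\in H$, then $Y\in L(H)$,
because $\cm{x_{-\alpha}(\xi)}{1+D_\alpha Y}=1+\xi Y$. Together with \eqref{xcomm},
this settles the case of short $\chi$. It also gives the following.

\smallskip
$(*)$ \emph{Let $\sigma,\rho$ be orthogonal short weights with
$\sigma+\rho\in\Delta$. If $Y\in M_\sigma$, $Y'\in M_{\sigma+\rho}$ and
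$(1+Y)(1+Y')\in H$, then $Y\in L(H)$.}
\smallskip

Indeed, one of $\sigma,\rho$ is a root $\gamma$. By Lemma~\ref{roots}(b) there is a
root $\alpha$ with $(\alpha,\sigma)=-1$ and $(\alpha,\rho)=1$. The vector
$\alpha+\sigma+\rho$ has square length at least $6$ and odd product with $\gamma$, so
it is not in $\Delta$. Hence $x_\alpha(s)$ commutes with $1+Y'$, and its commutator
with our product is $1+sD_\alpha Y$. Take a small unit $s$.

Now let $\chi$ be long and $(\chi,\alpha)=-2$. By \eqref{xcomm} and $(*)$ we have
$cD_\alpha X\in L(H)$. So $1+c^2\xi^2Q_\alpha X\in H$ for small $\xi$. Repeat the
argument for $s^2c^2Q_\alpha X$, where $s$ is a small unit, with $-\alpha$ and $1$ in
place of $\alpha$ and $c$. It gives $s^2c^2X\in L(H)$.
\end{proof}

\begin{lemma}\label{islevel}
If $H$ is large, then $L(H)$ is a level. For every level $L$ we have
$L(\oG(L))=L$.
\end{lemma}

\begin{proof}
Let $X\in L(H)_\chi$ and $Y\in L(H)_\psi$, where $\psi\ne\pm\chi$ and
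$|\chi|\le|\psi|$. Multiplying by squares of units, we may assume that
$1+X,1+Y\in H$. If $XYX=0$, then $1+[X,Y]\in H$, and Lemma~\ref{recog} applies.
Otherwise $(*)$ gives $[X,Y]\in L(H)$. Then $\cm{1+\xi X}{1+Y}$ and $1+\xi[X,Y]$ lie
in $H$ for small $\xi$. So does $1-\xi^2XYX$, whence $XYX\in L(H)$. The second
claim follows from Lemma~\ref{level}.
\end{proof}

We call $L(H)$ the \emph{level of $H$}.

\begin{lemma}\label{conj}
If $H$ is large of level $L$ and $a\in E(L)$, then $aHa^{-1}$ is large of level $L$.
\end{lemma}

\begin{proof}
We may take $a=1+Y$, $Y\in L_\psi$. Let $X\in L_\chi$, $\chi\ne\pm\psi$, and write
$t_X(\xi)=1+\eta X$. We claim that $\cm{a^{-1}}{t_X(\xi)}\in H$ for small $\xi$. If
$XYX=YXY=0$, this commutator equals $\cm{1-s^2Y}{1+s^{-2}\eta X}$ for any unit $s$,
and we choose $s$ with $1-s^2Y\in H$. Otherwise, by Lemma~\ref{comm}, $\chi+\psi$ is
short, and the commutator is a product of $1\pm\eta[X,Y]$ and one of
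$1\pm\eta^2XYX$, $1\pm\eta YXY$. In the last case $|\chi+2\psi|=|\chi|$. So all
factors lie in $H$ for small $\xi$.

Thus $H'=aHa^{-1}$ contains $t_X(\xi)$ for small $\xi$, whenever $X\in L_\chi$ and
$\chi\ne-\psi$. Each $x_\alpha(\xi)$ is a commutator of two other root elements, so
$H'$ is large. By $W$-invariance, $L(H')\supseteq L$. Now $a^{-1}\in E(L(H'))$, and
the opposite inclusion follows by symmetry.
\end{proof}

\section{Separation of weights}

A large subgroup need not contain any useful diagonal matrices. The next lemma
replaces them.

\begin{lemma}\label{proj}
Let $(\Psi,F,\chi_0)$ be $(\Phi,M,0)$ or $(\Phi_0,M^{(2)},\delta)$, and let $s\in S$.
Let $\mathcal B$ be the ring, without $1$, of operators on $F$ generated by all
$\partial_\alpha(\xi)$, $\alpha\in\Psi$, $\xi\in sR$. For each weight $\chi\ne\chi_0$
of $F$ there is $c\in A^*$ such that $c^2\pr_\chi\in\mathcal B$, where $\pr_\chi$ is
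the projection onto $M_\chi$.
\end{lemma}

\begin{proof}
Let $\mathcal B'$ be the set of operators $b$ such that $\xi b\in\mathcal B$ for
small $\xi$. It is an $A$-module, closed under products and under multiplication by
$\mathcal B$ on either side. If $(\alpha,\beta)=1$, then
$e_\alpha e_\beta=e_\beta e_\alpha=0$, so that
$\partial_\alpha(\xi)\partial_\beta(\eta)=\xi\eta D_\alpha D_\beta$. Hence
$D_\alpha D_\beta=D_\beta D_\alpha\in\mathcal B'$.

Lemma~\ref{roots}(a) remains true for $\Psi$ and the weights $\chi\ne\chi_0$ of $F$,
in the sense that the indicated roots span $\mathbb R\Psi$ and the roots $\beta$ can
be found in $\Psi$. Indeed, for $\Psi=\Phi_0$ a short $\chi$ is $\delta+\beta$ with
$\beta\in\Phi_0$, and a long $\chi$ is twice a weight of $V^{(1)}$.

Let $\chi$ be short. Consider the pairs $\alpha,\beta\in\Psi$ with $(\alpha,\chi)=1$,
$(\beta,\chi)=2$, $(\alpha,\beta)=1$. The operator
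$D_\alpha D_\beta D_{-\beta}D_{-\alpha}\in\mathcal B'$ preserves all weight spaces.
By \eqref{DQ} it is the identity on $M_\chi$, and it kills $M_\sigma$ unless
$(\sigma-\beta,\alpha)\ge0$, that is, unless $(\sigma-\chi,\alpha)\ge0$. Suppose that
the product of all these operators does not kill $M_\sigma$. Together with
$(\alpha,\beta)$, the pair $(\beta-\alpha,\beta)$ also occurs. So $\sigma-\chi$ has
non-negative products with $\alpha$ and $\beta-\alpha$, whereas
$(\sigma-\chi,\beta)\le0$. Thus $\sigma-\chi$ is orthogonal to all our $\alpha$, and
$\sigma=\chi$. This shows that $\pr_\chi\in\mathcal B'$.

Let $p\in\mathcal B'$ be the sum of these projections over all short
$\chi\ne\chi_0$, and let $\alpha\in\Psi$. The operator $Q_\alpha$ preserves lengths
of weights and commutes with $p$. We have
$$
Q_\alpha p=s^{-2}\sum\pr_{\sigma+2\alpha}\partial_\alpha(s)\pr_\sigma\in\mathcal B',
$$
the sum being taken over the short weights $\sigma$ of $F$ with $(\sigma,\alpha)=-2$.
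Hence $pD_\alpha$ and $D_\alpha p$ lie in $\mathcal B'$. Among $\chi_0$ and the long
weights of $F$, no two differ by a root. So $(1-p)D_\alpha(1-p)=0$, and
$D_\alpha\in\mathcal B'$. Therefore $\xi^2Q_\alpha\in\mathcal B$ for small $\xi$.
Finally, $Q_\alpha Q_{-\alpha}$ is the projection onto the sum of the $M_\sigma$ with
$(\sigma,\alpha)=2$. For long $\chi$, the product of these operators over all
$\alpha\in\Psi$ with $(\alpha,\chi)=2$ is $\pr_\chi$.
\end{proof}

\begin{lemma}\label{tran}
Let $L$ be a level and $g\in\GL(n,A)$. If $g\,t_X(\xi)g^{-1}\in\oG(L)$ for every
$X\in L$ and small $\xi$, then $g\in\oG(L)$.
\end{lemma}

\begin{proof}
The $A_0$-module $\fk=g^{-1}\fl g$ is a self-normalizing Lie ring, stable under
$t_X(\xi)$ for small $\xi$. By Lemma~\ref{proj} it is graded. So it is normalized by
all $\tau_\chi$, and contains them. Conjugating $\tau_\chi$ by $t_X(\xi)$, we get
$L_\chi\subseteq\fk_\chi$. By \eqref{der}, $[\fl,\fl]\subseteq[\fk,\fk]$, which means
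that $\Ad g$ maps $[\fl,\fl]$ into itself. The square of the characteristic
polynomial of $\Ad g$ has coefficients in $A_0$, and its constant term is a unit of
$A_0$. So $\Ad g^{-1}$ is a polynomial in $\Ad g$ over $A_0$, and
$[\fl,\fl]=[\fk,\fk]$. Thus $\fk_\chi=L_\chi$ for $\chi\in\Delta$, and $\fk=\fl$ by
Lemma~\ref{level}(c).
\end{proof}

\begin{lemma}\label{unip}
Let $H$ be large of level $L$. Let $u\in U^+$ be such that $u^{-1}Hu$ is large, for
instance $u\in H$. Then $u\in E(L)$. If $u=1+Z$ with $Z\in M^{(2)}$, then $Z\in\fl$.
\end{lemma}

\begin{proof}
We have $\cm{x_\alpha(\xi)}u\in H$ for small $\xi$. By Lemma~\ref{conj} we may
replace $(H,u)$ by $(aHa^{-1},au)$ for any $a\in E(L)\cap U^+$.

First, let $u=1+Z$, $Z\in M^{(2)}$. For $\alpha\in\Phi_0$ and small $\xi$, the
additive group $\{Y\in M^{(2)}\mid 1+Y\in H\}$ contains $\partial_\alpha(\xi)Z$ and
is stable under $\partial_\alpha(\xi)$. By Lemmas~\ref{proj} and~\ref{recog},
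$Z_\chi\in L$ for $\chi\ne\delta$. After removing these components we have
$u=1+Z_\delta$, and $Z_\delta\in L$ by Lemma~\ref{recog}.

In general, let $Y$ be the part of $u$ of degree $1$. A weight $\chi$ of degree $1$
is short, and there is a root $\alpha$ of degree $1$ with $(\alpha,\chi)=-1$. For a
small unit $s$ we have $\cm{x_\alpha(s)}u=1+sD_\alpha Y\in H$. By the first case
$D_\alpha Y_\chi\in L$, so $Y_\chi\in L$. Removing all $Y_\chi$, we return to the
first case.
\end{proof}

\begin{lemma}\label{sqzero}
Let $H$ be large of level $L$, and let $J$ be an ideal of $A$ with $J^2=0$.

{\rm(a)} If $Z\in JM$ and $1+Z\in H$, then $Z\in\fl$ and $1+Z\in\oG(L)$.

{\rm(b)} The level of the image of $H$ in $\GL(n,A/J)$ is the image of $L$.
\end{lemma}

\begin{proof}
(a) These $Z$ form an additive group, stable under $H$. By Lemmas~\ref{proj}
and~\ref{recog}, all their components $Z_\chi$, $\chi\in\Delta$, lie in $L$. Let
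$X\in L_\chi$; we may assume that $1+X\in H$. The component of $(1+X)Z(1-X)$ of
weight $\chi$ is $Z_\chi+[X,Z_0]-XZ_{-\chi}X$. Hence $[X,Z_0]\in L$, so that
$Z\in\fl$. It remains to note that $\Ad(1\pm Z)=1\pm\ad Z$.

(b) Let $g=(1+Z)(1+X)\in H$, where $Z\in JM$ and $X\in M_\psi$, $\psi\in\Delta$. We
must show that $X\in L_\psi+JM$. Conjugating by an element of $W$, we may assume that
$\psi$ has degree $2$. Let $\alpha$ be a root of positive degree and $s$ a small
unit. Then $\cm{x_\alpha(s)}g=1+\partial_\alpha(s)Z$, so by (a)
\begin{equation}\label{lin}
sD_\alpha Z_\sigma+s^2Q_\alpha Z_{\sigma-\alpha}\in\fl\qquad\text{for all }\sigma .
\end{equation}
Let $\chi\in\Delta$ have degree at most $1$, and choose $\alpha$ by
Lemma~\ref{roots}(b), with $\gamma=\delta$. If $\chi$ is short, then
$Z_{\chi-\alpha}=0$, and \eqref{lin} with $\sigma=\chi$ gives $Z_\chi\in L$. If
$\chi$ is long, then $\sigma=\chi+\alpha$ is short of degree at most $1$, and
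\eqref{lin} again gives $Z_\chi\in L$.

Now \eqref{lin} with $\sigma=0$ shows that $[Z_0,e_\alpha]\in L$ for roots of
positive degree. Since $Q_{-\alpha}[Z_0,e_\alpha]=[Z_0,e_{-\alpha}]$, the same is
true for roots of negative degree, and then for all roots by the Jacobi identity.
Thus $dHd^{-1}$ is large, where $d=1+Z_0$.

We have $g=a(1+X')d$, where $a\in E(L)$, $X'\in M^{(2)}$ and $X'\equiv X\pmod J$.
The element $1+X'$ conjugates the large group $dHd^{-1}$ to the group $a^{-1}Ha$,
which is large of level $L$. By Lemma~\ref{unip}, $X'\in\fl$.
\end{proof}

\section{The case of a field}

In this section $A=K$ is a field, with an arbitrary order $R$.

We start with a remark on $\EE_7$ that is valid over any ring. For
$\mu\ne\pm\lambda$ put $z_{\lambda\mu}(a,b)=ae_{\lambda\mu}-be_{\lambda\mu}^*$; note
that $e_{\lambda\mu}^*=\pm e_{-\mu,-\lambda}$. If $\pm\lambda,\pm\mu,\pm\nu$ are
distinct, then
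\begin{equation}\label{zz}
[z_{\lambda\mu}(a,b),z_{\mu\nu}(a',b')]=z_{\lambda\nu}(aa',bb').
\end{equation}
For $\lambda,\mu$ at distance $2$, let
$\Omega=\{(a,b)\mid z_{\lambda\mu}(a,b)\in L\}$. By $W$-invariance this submodule of
$A\times A$ does not depend on $\lambda,\mu$. Passing to the pair $-\mu,-\lambda$
shows that it is stable under $(a,b)\mapsto(b,a)$. By \eqref{zz} it is closed under
multiplication. We write $\fsp=M^-$.

\begin{lemma}\label{fieldlevels}
A level over a field is either minimal, or full, that is $L_\chi=M_\chi$, or
\emph{classical}. The latter means that $\Phi=\EE_7$, $L_\chi=M_\chi\cap\fsp$ for
short $\chi$, and $L_{2\lambda}=\Gamma e_{\lambda,-\lambda}$, where $\Gamma$ is a
$K_0$-submodule of $K$ containing $2K$.
\end{lemma}

\begin{proof}
Suppose that $L_\chi=0$ for $|\chi|^2=4$. Applying suitable $D_\alpha$, we see that
the long components vanish, and that $xe_\delta\in L$ only for scalar $x$. So $L$ is
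minimal. If $L_\chi=M_\chi$ for $|\chi|^2=4$, then brackets of matrix units show that
$L$ is full. The only other possibility is $\Phi=\EE_7$ and $\Omega=K(1,1)$.

In this case \eqref{zz} shows that all $z_{\lambda\nu}(a,a)$ lie in $L$, and their
brackets give $2K\subseteq\Gamma$. Let $X\in L_\alpha$ involve the summand
$z_{\lambda\nu}(a,b)$, and choose $\mu$ at distance $2$ from $\lambda$ and $\nu$.
Then $[X,z_{\nu\mu}(1,1)]=z_{\lambda\mu}(a,b)$, so $a=b$. Thus $X\in\fsp$.
\end{proof}

Let $\overline K$ be an algebraic closure of $K$. The orbit of $e_\delta$ under
$G(\Phi,\overline K)$, together with $0$, is a closed cone $\mathcal C$, the cone of
highest weight vectors. A \emph{root matrix} is a non-zero element of $\mathcal C$
with entries in $K$.

\begin{lemma}\label{rootmat}
{\rm(a)} Every root matrix is $c\,ae_\delta a^{-1}$ for some $c\in K^*$ and
$a\in E(\Phi,K)$.

{\rm(b)} If $Y$ is conjugate to a root matrix in $\GL(n,K)$ and $1+Y\in\oG(\Phi,K)$,
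then $Y$ is a root matrix.
\end{lemma}

\begin{proof}
(a) A root matrix $Y$ is nilpotent, so it has a non-zero root component. Using $W$,
assume that $Y_\delta\ne0$. By the Bruhat decomposition, $Y=c\,ue_\delta u^{-1}$,
where $u=\prod_{(\alpha,\delta)<0}x_\alpha(\xi_\alpha)$ and
$c,\xi_\alpha\in\overline K$. The components of degrees $2$ and $1$ show that $c$ and
all $\xi_\alpha$, $\alpha\ne-\delta$, lie in $K$. After removing these factors we
have $u=x_{-\delta}(\xi)$, and the diagonal of $Y$ shows that $\xi\in K$.

(b) The element $1+Y$ is unipotent, so it lies in $G(\Phi,\overline K)$. Its Jordan
type is $2^61^{15}$ for $\EE_6$ and $2^{12}1^{32}$ for $\EE_7$. By Lawther's tables
for the minimal modules \cite{Law}, in every characteristic the class of
$x_\delta(1)$ is the only unipotent class of this Jordan type. (Characteristic $0$
agrees with large characteristics.)
\end{proof}

Order the weights $\lambda_1,\dots,\lambda_n$ by decreasing degree, and within one
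degree by decreasing height. Then the $e_\alpha$, $\alpha>0$, are upper triangular,
and all invertible upper triangular matrices lie in $P$.

\begin{lemma}\label{stab}
For every $v\in K^n$ there is an upper triangular root matrix $X$ with $Xv=0$.
\end{lemma}

\begin{proof}
Start with $\Psi_0=\Phi$ and $\Lambda_0=\Lambda$. Let $\nu_i$ be the lowest weight in
$\Lambda_i$. Put $\Psi_{i+1}=\Psi_i\cap\nu_i^\perp$, and let $\Lambda_{i+1}$ consist
of the weights of $\Lambda_i$ at distance $2$ from $\nu_i$. We go down the chain
$\EE_7\supset\EE_6\supset\DD_5\supset\DD_4$, with the branchings
$$
56=1+27+27+1,\qquad 27=1+16+10,\qquad 10=1+8+1,
$$
and stop at $\Psi_m=\DD_4$. Then $\Lambda_m$ is a single weight, orthogonal to
$\Psi_m$. The weights $\nu_0,\dots,\nu_{i-1}$ are orthogonal to $\Psi_i$, and so is
$-\nu_0$ if $i\ge1$.

Consider the vector $v(t)=tv+\sum_{i<m}v^{\nu_i}$ over the local ring $K[t]_{(t)}$.
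Its coordinate at $\nu_0$ is a unit. So a product of root elements $x_\alpha(\xi_\alpha)$,
with positive $\alpha\in\Psi_0\setminus\Psi_1$, clears all coordinates at distance
$1$ from $\nu_0$. All $\xi_\alpha$ are divisible by $t$, so the coordinate at $\nu_1$
is still a unit. We repeat the procedure for $\Psi_1$ and $\Lambda_1$, and so on. The
outcome is a product $u(t)$ of positive root elements such that $u(t)v(t)$ is
supported on weights orthogonal to $\Psi_m$.

Take a positive $\beta\in\Psi_m$. The upper triangular matrix
$X(t)=u(t)^{-1}e_\beta u(t)$ kills $t^{-1}v(t)$. Multiply $X(t)$ by a power of $t$ so
that it becomes regular and non-zero at $t=\infty$, and let $X$ be its value there.
Then $Xv=0$, and $X\in\mathcal C$, because $\mathcal C$ is a closed cone.
\end{proof}

\begin{proposition}\label{field}
Let $L$ be a level over a field $K$. Every large subgroup $H$ of level $L$ lies in
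$\oG(L)$, and $\oG(L)\subseteq E(L)U^-P$. If $L$ is minimal, then
$\oG(L)=\oG(\Phi,K)$.
\end{proposition}

\begin{proof}
For the full level, $E(L)=\SL(n,K)$ and $\oG(L)=\GL(n,K)$, so there is nothing to
prove.

\smallskip
\emph{The minimal level.} Write $E=E(\Phi,K)$. Clearly
$\oG(\Phi,K)=E\,\overline T(K)\le\oG(L)$. We show that $H\le\oG(\Phi,K)$. Applied to
$H=\oG(L)$, this gives the other claims as well.

Fix $g\in H$, and call a root matrix $X$ \emph{good} if $gXg^{-1}$ is a root matrix.
We claim that \emph{if some root matrix is good, then $g\in\oG(\Phi,K)$.}

Suppose that $be_\delta b^{-1}$ is good, where $b\in E$. By Lemma~\ref{rootmat}(a)
there is $a\in E$ such that $p=a^{-1}gb$ normalizes the line $Ke_\delta$. Then $p$
preserves the image and the kernel of $e_\delta$, so $p\in P$. Let
$(\alpha,\delta)=1$, and let $s$ be a small unit. By Lemma~\ref{conj},
$bx_\alpha(s)b^{-1}\in H$, so that $px_\alpha(s)p^{-1}\in U^+\cap a^{-1}Ha$. By
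Lemmas~\ref{conj} and~\ref{unip}, this element lies in $E$. By
Lemma~\ref{rootmat}(b), $be_\alpha b^{-1}$ is good.

Using $W$, we can replace $\delta$ here by any root. Any two roots are joined by a
chain in which adjacent roots have product $1$. So all $be_\alpha b^{-1}$ are good,
and $gb\in\Tran(E,E)$. By \eqref{LV} for the field $K$, the claim follows.

Let $P_k$ be the stabilizer of the subspaces
$\langle v^{\lambda_1},\dots,v^{\lambda_i}\rangle$, $i\le k$. We prove by descending
induction that $H\cap P_k\le\oG(\Phi,K)$; the case $k=0$ is what we need. If
$g\in H\cap P_n$, then $gx_\delta(s)g^{-1}\in H\cap U^+\subseteq E$ for a small unit
$s$, so $e_\delta$ is good. Now let $g\in H\cap P_k$, $k<n$. By Lemma~\ref{stab}
there is an upper triangular root matrix $X$ that kills $g^{-1}v^{\lambda_{k+1}}$. By
Lemmas~\ref{rootmat}(a) and~\ref{conj}, $1+sX\in H$ for some $s\ne0$. The element
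$g(1+sX)g^{-1}$ lies in $H\cap P_k$ and fixes $v^{\lambda_{k+1}}$. So it lies in
$H\cap P_{k+1}\le\oG(\Phi,K)$. By Lemma~\ref{rootmat}(b), $X$ is good, and
$g\in\oG(\Phi,K)$.

\smallskip
\emph{A classical level.} Let $V^+$ be spanned by $28$ base vectors, one for each
pair $\pm\lambda$, with $V^{(1)}\subseteq V^+$. Let $\pi$ be the coordinate
projection onto $V^+$, so that $\pi+\pi^*=1$, and put $q(v)=h(\pi v,v)$. Denote by
$O$ the group of symplectic matrices that preserve $q$ modulo $\Gamma$. If
$\Gamma\ne K$, then the characteristic is $2$, and $q$ is a quadratic form with polar
form $h$.

Let $\mathfrak s$ be the set of $Z\in\fsp$ with $h(Zv,v)\in\Gamma$ for all $v$. It
suffices to check this condition on base vectors, so $\mathfrak s=\fl\cap\fsp$, and
$\mathfrak s$ contains all diagonal matrices of $\fsp$. Thus
$\mathfrak s+\mathbb Z\pi$ is a graded Lie ring with components $L_\chi$. It contains
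$\tau_\chi$, because $\tau_\chi+\tau_\chi^*$ is an integer scalar. An element $y\in O$
stabilizes $\mathfrak s$, and $y^{-1}\pi y-\pi\in\mathfrak s$. By
Lemma~\ref{level}(c), $O\le\oG(L)$.

For a base vector $f$, a vector $w\perp f$ and $c\in K$, the transformation
$$
T(f,w,c)\colon v\mapsto v+h(f,v)w+h(w,v)f+c\,h(f,v)f
$$
is symplectic. It lies in $O$ if and only if $c\equiv q(w)\pmod\Gamma$. For a fixed
$f$, the vectors $w$ add up when such transformations are multiplied. The group $E(L)$
is generated by the $T(v^\lambda,cv^\mu,0)$, $\mu\ne-\lambda$, and the
$T(v^\lambda,0,c)$, $c\in\Gamma$. So $E(L)\le O$. Also, $E(L)$ contains the copy of
$\SL(V^+)$ that preserves $h$ and $\pi$.

Let $g\in H$, let $X\in L$ have rank at most $2$, and put $y=g\,t_X(\xi)g^{-1}\in H$
for small $\xi$. We show that $y\in O$. Take any $w,w'\in V$. The vectors $f\in V^+$
with $yf=y^*f=f$ and $f\perp w,w'$ form a space of dimension at least $22$. Move $H$,
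$y$, $w$, $w'$ by an element of $\SL(V^+)$, which is allowed by Lemma~\ref{conj}, so
that this space contains $V^{(1)}$. Then $y\in P$ and
$w,w'\in V^{(1)}\oplus V^{(0)}$.

Fix a base vector $f\in V^{(1)}$. For a suitable $\eta\ne0$, the product of the
$T(f,\eta w_\mu v^\mu,0)$ over the coordinates $w_\mu$ of $w$ is an element
$T=T(f,\eta w,c)$ of $H\cap O\cap U^+$. By Lemma~\ref{unip}, $T'=yTy^{-1}\in O$. Choose
$v_0$ with $h(f,v_0)=1$. Then
$$
T'(yw')=yw'+\eta\,h(w,w')f,\qquad T'v_0\in v_0+\eta\,yw+Kf .
$$
Since $T'$ preserves $h$, we get $h(yw,yw')=h(w,w')$. As $w,w'$ were arbitrary, $y$
is symplectic. Knowing this, we have $T'=T(f,\eta\,yw,c)$. Hence
$\eta^2q(yw)\equiv c\equiv\eta^2q(w)\pmod\Gamma$, and $y\in O$. Each $L_\chi$ is
additively generated by matrices of rank at most $2$, so $g\in\oG(L)$ by
Lemma~\ref{tran}.

Finally, let $g\in\oG(L)$. It stabilizes $[\fl,\fl]\subseteq\fsp$, so $g^*g$ commutes
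with all $z_{\lambda\mu}(1,1)$ and is scalar. Hence $F=gV^{(1)}$ is totally
isotropic. Choose a maximal set $\Theta\subseteq\Lambda$ that has no opposite weights
and whose coordinate functions are independent on $F$. If $|\Theta|<12$, some
non-zero $v\in F$ has zero coordinates on $\Theta$. By maximality $v$ is supported on
$-\Theta$, and $h(v,F)=0$ contradicts the independence. So $|\Theta|=12$.

The monomial matrices of $E(L)$ induce all even signed permutations of the $28$ pairs
$\pm\lambda$. One of them, say $a$, takes $\Theta$ to the set of weights of degree
$1$. Then $agV^{(1)}$ is complementary to $V^{(0)}\oplus V^{(-1)}$. Taking orthogonal
complements, we see that $ag(V^{(1)}\oplus V^{(0)})$ is complementary to $V^{(-1)}$.
This means that $ag\in U^-P$.
\end{proof}

\section{The case of a local ring}

\begin{lemma}\label{loc}
Let $A$ be Noetherian, $\fq$ a prime ideal, and $H$ large of level $L$. Then the
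level of the image $H_\fq$ of $H$ in $\GL(n,A_\fq)$ is the image $L_\fq$ of $L$.
\end{lemma}

\begin{proof}
Clearly $H_\fq$ is large, and $L(H_\fq)\supseteq L_\fq$. Up to the square of a unit,
an element of $L(H_\fq)_\chi$ is the image of some $X\in M_\chi$ such that
$g=(1+X)z\in H$, where $z\equiv1$ modulo the kernel $J$ of $A\to A_\fq$. Choose
$c\notin\fq$ with $cJ=0$. Then $z$ commutes with $x_\alpha(c\xi)$, so
$\cm{x_\alpha(c\xi)}{1+X}=\cm{x_\alpha(c\xi)}g\in H$ for small $\xi$. By
Lemma~\ref{recog}, $c^2X\in L$.
\end{proof}

In the rest of this section $A$ is the localization of a finitely generated ring at a
prime ideal, and $\fm$ is its maximal ideal. As an $A_0$-module, $A$ is generated by
finitely many square-free monomials in the generators. By the Eakin--Nagata theorem
\cite[Theorem~3.7]{Mat}, $A_0$ is a Noetherian local ring. Its maximal ideal
generates an $\fm$-primary ideal of $A$. So $A/\fm^k$ has finite length over $A_0$,
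and Krull's intersection theorem and the Artin--Rees lemma \cite[\S8]{Mat} apply to
$A_0$-submodules of $M$ and the filtration $\fm^kM$.

An integer-valued linear function $\phi$ on the root lattice defines a
$\mathbb Z$-grading of $M$, and groups $U_\phi^\pm$, $C_\phi$, just as $\delta$ did.
Order $\Delta$ by non-decreasing $|\phi|$. Every element of $U^\pm_\phi$ is uniquely
the ordered product of its \emph{factors} $1+X_\sigma$, where $X_\sigma\in M_\sigma$
and $\pm\phi(\sigma)>0$. We call $\phi$ \emph{regular} if it does not vanish on
$\Delta$; then $C_\phi$ is the diagonal group.

\begin{lemma}\label{gauss}
Let $g=u^-du^+\in\oG(L)$, where $u^\pm\in U_\phi^\pm$ and $d\in C_\phi$. Then
$d\in\oG(L)$, and $X_\sigma\in L$ for all factors $1+X_\sigma$ of $u^\pm$.
\end{lemma}

\begin{proof}
Put $p=du^+$. Work modulo $\fm^k$, and let $\bar\fl$ be the image of $\fl$. It has
finite length over $A_0$. The module $\fk=p\bar\fl p^{-1}=(u^-)^{-1}\bar\fl u^-$ has
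the same length. For every $j$ it contains $p\,\bar\fl^{\,\ge j}p^{-1}$, which lies
in $\phi$-degrees $\ge j$, and $(u^-)^{-1}\bar\fl^{\,<j}u^-$, which lies in
$\phi$-degrees $<j$. By counting lengths, $\fk$ is the direct sum of these two
submodules. So $\fk$ is $\phi$-graded. Taking the highest components of elements of
$(u^-)^{-1}\bar\fl u^-$, we get $\bar\fl\subseteq\fk$, and hence $\bar\fl=\fk$.

As $k$ is arbitrary, Krull's theorem gives $u^-,p\in\oG(L)$. Taking lowest components
shows that $d^{\pm1}\fl d^{\mp1}\subseteq\fl$. So $d$ and $u^+$ lie in $\oG(L)$. If
$1+X_\sigma$ is the first non-trivial factor of $u=u^\pm$, then
$(u\tau_\sigma u^{-1})_\sigma=-X_\sigma$, so $X_\sigma\in L$. Remove this factor and
continue.
\end{proof}

\begin{lemma}\label{commens}
Let $g\in\oG(L)$, and let $H$ be large with $L(H)\supseteq L$. Then
$g\,t_X(\xi)g^{-1}\in H$ for every $X\in L$ and small $\xi$.
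\end{lemma}

\begin{proof}
The claim is that $g^{-1}Hg$ is again large, with level containing $L$. The elements
$g$ having this property for all $H$ are closed under products. They include $E(L)$,
by Lemma~\ref{conj}. By Proposition~\ref{field} for $A/\fm$, there is $a\in E(L)$
such that $ag\in U^-P$ modulo $\fm$, and hence over $A$. By Lemma~\ref{gauss} we may
therefore assume that $g\in C$.

Let $X\in L$ have degree $\pm1$. Then $gXg^{-1}=\sum Y_\sigma$, where the
$Y_\sigma\in L$ have the same degree, and so have short weights. We have
$$
g(1+\xi X)g^{-1}=\prod(1+\xi Y_\sigma)\cdot(1+\xi^2Z),
$$
where $Z\in M^{(\pm2)}$ does not depend on $\xi$. Setting $\xi=1$ we get
$1+Z\in\oG(L)$, so $Z\in\fl$ by Lemma~\ref{gauss}. Hence the right-hand side lies in
$H$ for small $\xi$. If $X\in L$ has a long weight of degree $2$, then similarly
$g(1+\xi^2X)g^{-1}=\prod(1+\xi^2Y_\sigma)\in H$ for small $\xi$. The root elements of
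degree $\pm1$ give all others as commutators, so $g^{-1}Hg$ is large. Its level
contains $L$ by $W$-invariance.
\end{proof}

\begin{proposition}\label{local}
Every large subgroup $H\le\GL(n,A)$ of level $L$ lies in $\oG(L)$.
\end{proposition}

\begin{proof}
\emph{Dimension zero.} We use induction on the length of $A$, starting from
Proposition~\ref{field}. Take an ideal $J\ne0$ with $J^2=0$, and let $g\in H$. By
Lemma~\ref{sqzero}(b) and induction, the image of $g$ lies in $\oG(\bar L)$, where
$\bar L$ is the image of $L$ over $A/J$. Apply Lemma~\ref{commens} to the image of the
large group $H\cap E(L)$. For $X\in L$ and small $\xi$ it gives
$g\,t_X(\xi)g^{-1}=az$, where $a\in H\cap E(L)$, $z\in H$ and $z\equiv1\pmod J$. By
Lemma~\ref{sqzero}(a), $az\in\oG(L)$. By Lemma~\ref{tran}, $g\in\oG(L)$.

\emph{Positive dimension.} By induction on the dimension and Lemma~\ref{loc},
$H_\fq\le\oG(L_\fq)$ for all primes $\fq\ne\fm$. Let $\widetilde L_\chi$ be the set
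of $X\in M_\chi$ whose images lie in $L_\fq$ for all these $\fq$. The finitely
generated $A_0$-module $\widetilde L_\chi/L_\chi$ is supported at the maximal ideal.
By the Artin--Rees lemma, for all sufficiently large $k$,
\begin{equation}\label{AR}
\widetilde L_\chi\cap\fm^kM\subseteq L_\chi\qquad\text{for all }\chi\in\Delta .
\end{equation}
We claim that for such $k$ the level of $H$ modulo $\fm^k$ is the image of $L$.

Let $g\in H$ and $g\equiv1+X\pmod{\fm^k}$, where $X\in M_\psi$, $\psi\in\Delta$.
Choose a regular $\phi$, and write $g=u^-du^+$, with factors $1+X_\sigma$. By
uniqueness, modulo $\fm^k$ we have $d\equiv1$, $X_\psi\equiv X$, and
$X_\sigma\equiv0$ for $\sigma\ne\psi$. Lemma~\ref{gauss} for the rings $A_\fq$ shows
that $X_\sigma\in\widetilde L_\sigma$, and that
$d^{\pm1}Yd^{\mp1}-Y\in\widetilde L_\chi$ for all $Y\in L_\chi$. By \eqref{AR},
$X_\sigma\in L$ for $\sigma\ne\psi$, and $d$ normalizes every $L_\chi$.

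Thus $g=a(1+X_\psi)b$, where $a,b\in\langle E(L),d\rangle$. The groups $bHb^{-1}$ and
$a^{-1}Ha$ are large of level $L$, and $1+X_\psi$ conjugates the first to the second.
By Lemma~\ref{recog}, $X_\psi\in L$. This proves the claim.

Now let $g\in H$, $Z\in\fl$ and $Z'=gZg^{-1}$. By the case of dimension zero, for all
large $k$ and all $\chi\in\Delta$, both $Z'_\chi$ and $[Z'_0,L_\chi]$ lie in
$L_\chi+\fm^kM$. By Krull's theorem, $Z'\in\fl$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{norm}}

From now on $R$ is an arbitrary commutative ring, regarded as an order in itself.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{recog} and~\ref{islevel}, the groups
$L_\chi=\{X\in M_\chi\mid1+X\in H\}$ form the level $L=L(H)$, and $E(L)\le H$. Let
$g\in H$ and $X\in L$. We prove that $g(1+X)g^{-1}\in E(L)$. Intersect $H$ with the
general linear group over the subring generated by the entries of $g^{\pm1}$ and $X$.
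This reduces the claim to the case where $R$ is finitely generated.

Let $\fq$ be a maximal ideal of $R$. By Lemma~\ref{loc} and
Proposition~\ref{local}, the image of $g$ lies in $\oG(L_\fq)$. Choose $c\notin\fq$
annihilating the kernel of $R\to R_\fq$. Then this map is injective on $cR$. Let $F$
be the group of elements of $E(L)$ congruent to $1$ modulo $cR$. Its image in
$\GL(n,R_\fq)$ is large, with level containing $L_\fq$. By Lemma~\ref{commens} there
is $s_\fq\in cR\setminus\fq$ such that, for $\xi\in s_\fq R$, the matrix
$g\,t_X(\xi)g^{-1}$ has the same image as an element of $F$. Both are congruent to
$1$ modulo $cR$, so they are equal. In particular,
$$
g(1+s_\fq^2R_0X)g^{-1}\subseteq E(L).
$$
The elements $s_\fq^2$ generate the unit ideal of $R$. Since $R$ is integral over
$R_0$, they also generate the unit ideal of $R_0$. Hence $g(1+X)g^{-1}\in E(L)$.

So $H$ normalizes $E(L)$, and $H\le\oG(L)$ by Lemma~\ref{tran}. If
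$E(L')\le H\le\oG(L')$, then $L'\subseteq L\subseteq L(\oG(L'))=L'$, which proves
uniqueness. The normal closure of $E(\Phi,R)$ in $H$ lies in $E(L)$. It contains all
$\cm{x_\alpha(\xi)}{1+X}$, $X\in L$, so by Lemma~\ref{recog} it contains $E(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{norm}]
The group $\oG(L)$ has level $L$, so by Theorem~\ref{main} it normalizes $E(L)$. Thus
both normalizers contain $\oG(L)$. They lie in the transporter, which in turn lies in
$\oG(L)$ by Lemma~\ref{tran}.

Let $L$ be minimal. The group $\oG(\Phi,R)$ stabilizes the Lie algebra of the scheme
$\oG(\Phi,-)$, so it lies in $\oG(L)$ by Lemma~\ref{level}(c). Conversely, let
$g\in\oG(L)$, and let $R_1$ be the subring generated by the entries of $g^{\pm1}$. The
group $\oG(L)\cap\GL(n,R_1)$ has minimal level, so by Theorem~\ref{main} we may assume
that $R=R_1$. Since $\oG(\Phi,-)$ is a closed subscheme of $\GL_n$, we may then
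localize at a maximal ideal. By Proposition~\ref{field}, after multiplication by an
element of $E(\Phi,R)$ the matrix $g$ becomes diagonal modulo this ideal. By
Lemma~\ref{gauss} with regular $\phi$, we get $g=u^-du^+$, where $u^\pm\in E(\Phi,R)$
and $d\in\overline T(R)$. Hence $\oG(L)=\oG(\Phi,R)$.

Finally, let $L_\chi=\fg_\chi+IM_\chi$. The preimage of $\oG(\Phi,R/I)$ has level
$L$, so it lies in $\oG(L)$. Conversely, the image of $L$ over $R/I$ is minimal, so
$\oG(L)$ is mapped into $\oG(\Phi,R/I)$.
\end{proof}

\section{Proof of Theorem~\ref{list}}

(1) Let $L$ be a level for $\EE_6$. For $|\chi|^2=4$ the module $M_\chi$ has rank
$1$, so $L_\chi=IM_\chi$ for an ideal $I$ independent of $\chi$. Identify $M_\delta$
with $R^{\oplus6}$ by $xe_\delta\leftrightarrow x$. Then $L_\delta$ contains the
constant vectors. Applying $D_\beta$, $\beta\in\Phi_0$, we see that the entries of any
$x\in L_\delta$ are congruent modulo $I$. Applying $D_{-\beta}$ to $L_{\delta+\beta}$,
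we see that $L_\delta$ contains all vectors of $I^{\oplus6}$ with sum zero. Hence
$$
L_\delta=R(1,\dots,1)+\Bigl\{x\in I^{\oplus6}\Bigm|\sum x_i\in J\Bigr\},
$$
where $J$ is the ideal of sums of vectors in $L_\delta\cap I^{\oplus6}$. Clearly
$6I\subseteq J\subseteq I$. For $\lambda-\nu=\delta$ and $\mu$ at distance $2$ from
$\lambda$ and $\nu$, the formula $[ae_{\lambda\mu},be_{\mu\nu}]=abe_{\lambda\nu}$
gives $I^2\subseteq J$. Since $\sum x_i=\tr(xe_\delta e_{-\delta})$, the level has the
stated form.

Conversely, given such $I$ and $J$, put $\fk=\{Z\in IM\mid\tr(Z\fg)\subseteq J\}$.
This module is graded and stable under $\ad\fg$, and
$[\fk,\fk]\subseteq I^2M\subseteq\fk$. So $\fg+\fk$ is a graded Lie ring. By
Lemma~\ref{comm}, a product $XYX$ in the definition of a level can be non-zero only if
the weights of $Y$ and $XYX$ have square length $4$; then $XYX\in IM$. Thus we get a
level. Since $6I\subseteq J$, the above procedure recovers $I$ and $J$ from it.

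(2) Let $L$ be a level for $\EE_7$, and let $\Omega$ be as in \S6. Since $2\in R^*$,
we have $\Omega=J(1,1)+I(1,-1)$ for unique ideals $I,J$. As $\Omega$ is closed under
multiplication, $I^2\subseteq J$. Conversely, if $I^2\subseteq J$, then
$\fg+IM^++JM^-$ is a graded Lie ring. Since $2XYX=-[X,[X,Y]]$, its components form a
level, and this level has the prescribed $\Omega$.

It remains to show that $\Omega$ determines $L$. Let $X$ have a long weight $\chi$,
and let $(\chi,\alpha)=-2$. Since $D_\alpha^2=2Q_\alpha$, we have $X\in L$ if and only
if $D_\alpha X\in L$, and the weight of $D_\alpha X$ has square length $4$. Similarly,
$xe_\delta\in L$ if and only if $D_\beta(xe_\delta)\in L$ for all $\beta\in\Phi_0$.
Indeed, by \eqref{refl} the latter condition implies that $(x-wx)e_\delta\in L$ for
all $w\in W(\DD_6)$. The even sign changes and a $6$-cycle generate a subgroup of
order $192$, which is transitive on the weights of $V^{(1)}$. Averaging over it, we
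see that $xe_\delta$ is congruent to a multiple of $e_\delta$ modulo $L_\delta$. \qed

\end{document}
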